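\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\it #1:\ }}{\hfill$\Box$\vskip 2mm}

\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bu}{{\bf u}}
\newcommand{\one}{{\bf 1}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\centerline{\large\bf Alexander Duality for Resolutions via the Koszul Complex}
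\vskip 3mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Miller showed that a cellular resolution of the artinian ideal
$I+\mm^{\ba+\one}$ determines a relative cocellular resolution of the
Alexander dual of the monomial ideal $I$. A short proof is given here. Each
graded piece of the dual complex is the vector space dual of a graded piece of
a complex computing $\Tor(S/(I+\mm^{\ba+\one}),S/\langle
x_1^t,\ldots,x_n^t\rangle)$, and in the degrees that occur, the Koszul complex
computing the same Tor has only one term. The argument needs no restriction on
the length of the resolution, and it gives a formula for the augmentation.
Miller's equalities between Bass and Betti numbers are also proved directly.
\end{abstract}

\vskip 1mm
\centerline{\bf Introduction}
\vskip .5mm

Alexander duality exchanges the minimal generators of a monomial ideal with
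the irreducible components of another. It was extended from squarefree ideals
to all monomial ideals by Miller \cite{Mil98}, who proved two main theorems
about the resulting ideal $I^\ba$. One equates the Betti numbers of $I$ with
localized Bass numbers of $S/I^\ba$ (\cite{Mil98}, Theorem~4.10). The other,
on which the cohull resolution rests, turns a cellular resolution of
$J=I+\mm^{\ba+\one}$ into a resolution of $I^\ba$ (\cite{Mil98}, Theorems~5.8
and~6.11). The aim of this paper is to simplify the proof of the second. Both
are proved in full, as Theorems~\ref{thm:bass} and~\ref{thm:main}, and no
result of \cite{Mil98} is assumed.

The original proof of duality for resolutions deforms the labels on the cell
complex, applies local duality to each deformation, and takes an inverse
limit. It was recast in \cite{Mil00} in terms of duality functors, and the
theorem appears in textbook form as \cite{MS}, Theorem~5.37. The usual way to
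shorten the argument has three steps. One shows that the $S$-dual of the whole
resolution has the shifted Matlis dual of $S/J$ as its only homology
(\cite{Mil00}, Theorem~4.5), identifies that module with a quotient of
$I^\ba$, and then passes to the relative subcomplex to recover $I^\ba$ itself.
Bauer, Lenzen, and Lesnick \cite{BLL23,BLL26} have given elementary proofs of
a generalization of the first step to free complexes, most recently by a long
exact sequence argument.

The proof here treats the relative complex directly. Reducing the given
resolution modulo high powers of the variables produces, degree by degree,
exactly the relative chain complexes whose homology is wanted. The symmetry of
Tor then gives that homology, with its module structure, from a complex with
one term (Lemma~\ref{lemma:key}). There is no Ext module to identify, and no
use of canonical modules, injective modules, linkage, limits, or induction.
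The augmentation onto $I^\ba$ turns out to be evaluation on a single cycle.

The tools are old. Computing Tor in two ways, one multidegree at a time, is
Hochster's method \cite{Hoc}. Koszul complexes on powers of the variables are
the standard finite approximations to local cohomology; Brun and Fl{\o}ystad
(\cite{BF}, Section~2) use them in the present multigraded setting, and point
to \cite{Mil00}, Theorem~6.2 for a similar computation. Indeed,
Lemma~\ref{lemma:key} can be regarded as a finite stage of local duality. What
is offered here is the observation that this one computation gives the entire
theorem. Sections~\ref{sec:defs} and~\ref{sec:bass} contain familiar
arguments, in the manner of \cite{BCP} and \cite{MS}, Chapter~5, and are
included for completeness. Sections~\ref{sec:cell} and~\ref{sec:tor} do not
depend on Section~\ref{sec:bass}.

\section{Definitions and the complementation rule}\label{sec:defs}

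Let $k$ be a field and $S=k[x_1,\ldots,x_n]\subseteq
T=k[x_1^{\pm1},\ldots,x_n^{\pm1}]$. Modules and complexes are $\ZZ^n$-graded,
and $\preceq$ is the coordinatewise order on $\ZZ^n$. Write
$\one=(1,\ldots,1)$, and let $\bc^+$ be the coordinatewise maximum of $\bc$
and $\zero$. A subset $F\subseteq\{1,\ldots,n\}$ is identified with its
characteristic vector, and $\bc\cdot F$ is obtained from $\bc$ by setting the
coordinates outside $F$ to zero. For $\bb\in\NN^n$ put $\mm^\bb=\langle
x_i^{b_i}\mid b_i\geq1\rangle$.

Two standard facts carry the proof of duality for resolutions.
\begin{itemize}
\item[(A)] If $\PP$ and $\PP'$ are graded free resolutions of $M$ and $M'$,
then $H_j(\PP\otimes_S M')\cong H_j(M\otimes_S\PP')$ as graded $S$-modules,
both being $\Tor_j^S(M,M')$ (\cite{Wei}, Theorem~2.7.2).
\item[(B)] For $t\geq1$, the Koszul complex $\KK(t)$ on $x_1^t,\ldots,x_n^t$
is a free resolution of $S/\mm^{t\one}$ (\cite{BH}, Corollary~1.6.14). It has
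a basis element $e_\sigma$ of homological degree $|\sigma|$ and
$\ZZ^n$-degree $t\sigma$ for each $\sigma\subseteq\{1,\ldots,n\}$.
\end{itemize}

Throughout, $I$ is a proper monomial ideal, $\ba\in\NN^n$ is a vector such
that the minimal generators of $I$ have exponents $\preceq\ba$, and
$$
  J\ =\ I+\mm^{\ba+\one}.
$$
Let $I=\bigcap_{\bb\in\Irr(I)}\mm^\bb$ be the irredundant irreducible
decomposition of $I$.

\begin{defn}[Miller]\label{defn:dual}
For $\bb\in\NN^n$, let $\bb^\ba$ have $i^{\,\rm th}$ coordinate $a_i+1-b_i$
if $b_i\geq1$, and $0$ otherwise. The \emph{Alexander dual} of $I$ with
respect to $\ba$ is $I^\ba=\langle x^{\bb^\ba}\mid\bb\in\Irr(I)\rangle$.
\end{defn}

The next lemma shows that this is an ideal of $S$ generated in degrees
$\preceq\ba$, and says which monomials it contains.

\begin{lemma}\label{lemma:rule}
Every $\bb\in\Irr(I)$ satisfies $\bb\preceq\ba$. For every $\bc\in\ZZ^n$,
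$$
  x^\bc\in I^\ba\quad\Longleftrightarrow\quad x^{(\ba-\bc)^+}\notin J.
$$
\end{lemma}
\begin{pf}
Suppose that $b_i>a_i$ for some $\bb\in\Irr(I)$. By irredundancy, some
monomial $x^\bu\notin\mm^\bb$ lies in all of the other components, and we may
raise $u_i$ to $b_i-1$. Then $x^\bu\notin I$ while $x_ix^\bu\in I$. This is
impossible, because $u_i\geq a_i$ and no minimal generator of $I$ is divisible
by $x_i^{a_i+1}$.

Now set $\bu=(\ba-\bc)^+$. If some $c_i<0$, then $x^\bc\notin I^\ba$ and
$x^\bu\in\mm^{\ba+\one}$, so both sides are false. Otherwise $\bu\preceq\ba$,
so $x^\bu\notin J$ if and only if $x^\bu\notin\mm^\bb$ for some
$\bb\in\Irr(I)$. The condition $x^\bu\notin\mm^\bb$ says that $a_i-c_i\leq
b_i-1$ whenever $b_i\geq1$, which is to say that $\bc\succeq\bb^\ba$.
\end{pf}

In particular, we have the rule
\begin{equation}\label{eqn:box}
  x^\bc\in I^\ba\ \Longleftrightarrow\ x^{\ba-\bc}\notin I
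  \qquad\text{for }\zero\preceq\bc\preceq\ba,
\end{equation}
which is symmetric in $I$ and $I^\ba$. The lemma also shows that $I^\ba$ is
the ideal called $I^{[\ba]}$ in \cite{Mil98}, whose monomials are by
definition the $x^\bc\in S$ with $x^{(\ba-\bc)^+}\notin I$.

\section{Bass numbers and Betti numbers}\label{sec:bass}

The Betti and Bass numbers of a module $N$ are
$$
  \beta_{i,\bu}(N)=\dim_k\Tor^S_i(k,N)_\bu
  \qquad\text{and}\qquad
  \mu_{i,\bu}(N)=\dim_k\Ext_S^i(k,N)_\bu .
$$
They are computed by $\KK(1)\otimes N$ and $\Hom(\KK(1),N)$, whose pieces of
degree $\bu$ are $\bigoplus_\sigma N_{\bu-\sigma}$ and $\bigoplus_\sigma
N_{\bu+\sigma}$. Replacing $\sigma$ by its complement, with suitable signs,
gives $\beta_{i,\bu}(N)=\mu_{n-i,\bu-\one}(N)$; this is the self-duality of
the Koszul complex (\cite{BH}, Proposition~1.6.10). For a monomial ideal $L$
and $\bu\neq\zero$ we also have $\beta_{i,\bu}(L)=\beta_{i+1,\bu}(S/L)$, since
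$\Tor^S(k,S)$ lies in degree $\zero$. Therefore
\begin{equation}\label{eqn:self}
  \beta_{i,\bu}(L)\ =\ \mu_{n-i-1,\,\bu-\one}(S/L)
  \qquad\text{for }\bu\neq\zero\text{ and }i\in\ZZ.
\end{equation}

For $F\subseteq\{1,\ldots,n\}$ put $S_F=k[x_j\mid j\in F]$. Let $N_{(F)}$ be
the $S_F$-module obtained from $N$ by inverting the variables outside $F$ and
keeping the degrees supported on $F$. The \emph{localized Bass number}
$\mu_{i,\bu}(F,N)$ is $\mu_{i,\bu}(N_{(F)})$, computed over $S_F$. For a
monomial ideal $L$, the ideal $L_{(F)}$ results from setting $x_j=1$ for
$j\notin F$, and $(S/L)_{(F)}=S_F/L_{(F)}$.

\begin{thm}[Miller]\label{thm:bass}
Suppose that $\zero\neq F\preceq\bb\preceq\ba\cdot F$. For all $i\in\ZZ$,
$$
  \mu_{n-i-1,\,\bb-\one}(S/I)\ =\ \beta_{i,\bb}(I)
  \ =\ \mu_{i,\,\bb^\ba-F}(F,S/I^\ba)
  \ =\ \beta_{|F|-i-1,\,\bb^\ba}\bigl((I^\ba)_{(F)}\bigr).
$$
The same holds with $I$ and $I^\ba$ exchanged, or with $\bb$ and $\bb^\ba$
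exchanged.
\end{thm}
\begin{pf}
The outer equalities are (\ref{eqn:self}), over $S$ and over $S_F$. For the
middle one, consider the simplicial complex $\Gamma=\{\sigma\subseteq F\mid
x^{\bb-\sigma}\in I\}$. Since $\bb$ has support $F$, the degree $\bb$ piece of
$\KK(1)\otimes I$ is the augmented chain complex of $\Gamma$, with $\sigma$ in
degree $|\sigma|$.

Put $\bu=\bb^\ba-F=(\ba-\bb)\cdot F$. The Koszul cochain complex of
$S_F/(I^\ba)_{(F)}$ has, in degree $\bu$, one basis element for each
$\sigma\subseteq F$ with $x^{\bu+\sigma}\notin(I^\ba)_{(F)}$. Because $I^\ba$
is generated in degrees $\preceq\ba$, this condition is equivalent to
$x^{\ba-\bb+\sigma}\notin I^\ba$, and by (\ref{eqn:box}) that means
$\sigma\in\Gamma$. The Koszul differential is then the coboundary of $\Gamma$.
The two complexes are thus dual over $k$, and their $i^{\,\rm th}$
(co)homology groups have equal dimension.

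Only (\ref{eqn:box}) and the bound on the generators were used, so the ideals
can be exchanged. Finally, $\bb\mapsto\bb^\ba$ is an involution of the set of
vectors between $F$ and $\ba\cdot F$.
\end{pf}

\section{Duality for cellular resolutions}\label{sec:cell}

We recall the construction of Bayer and Sturmfels \cite{BS}. Let $X$ be a
finite regular cell complex with incidence function $\varepsilon$, whose
vertices are labelled by vectors in $\NN^n$. The label $\ba_G$ of a face $G$
is the coordinatewise maximum of the labels on its vertices, with
$\ba_\emptyset=\zero$. Let $\PP$ be the free complex having one basis element
for each face $G$, in homological degree $\dim G+1$ and $\ZZ^n$-degree
$\ba_G$, with
$$
  \partial G\ =\ \sum_{G'}\varepsilon(G,G')\,x^{\ba_G-\ba_{G'}}\,G'.
$$
Omitting the empty face and lowering homological degrees by one gives the
cellular complex $\FF_X$, of length $\dim X$. From now on, assume that
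\emph{$\FF_X$ is a cellular resolution of $J$}; that is, $\PP$ is a free
resolution of $S/J$. The vertex labels need not be minimal generators of $J$,
nor need they be $\preceq\ba+\one$.

\begin{defn}\label{defn:D}
The \emph{dual complex} $\DD$ is the free complex having one basis element
$G^*$ for each face with $\ba_G\succeq\one$, in homological degree $n-1-\dim
G$ and $\ZZ^n$-degree $\ba+\one-\ba_G$, with
$$
  \delta\,G'^{\,*}\ =\ \sum_{G}\varepsilon(G,G')\,x^{\ba_G-\ba_{G'}}\,G^*.
$$
\end{defn}

The faces with $\ba_G\not\succeq\one$ form a subcomplex $X_U$, so $\DD$ is a
subcomplex of a shift of $\Hom(\PP,S)$. In the notation of \cite{Mil98} it is
the relative cocellular complex $\FF^{(X,X_U)}[-\ba-\one](1-n)$.

\begin{thm}[Miller]\label{thm:main}
Whatever the dimension of $X$, we have $H_i(\DD)=0$ for $i\neq0$ and
$H_0(\DD)\cong I^\ba$ as graded $S$-modules. If $\FF_X$ has length $n-1$, then
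$\DD$ is a free resolution of $I^\ba$, and it is minimal if $\FF_X$ is.
\end{thm}

The proof is in the next section. It also shows that the isomorphism is
induced by
\begin{equation}\label{eqn:aug}
  \varphi\colon\DD_0\to T,\qquad
  \varphi(G^*)=z_G\,x^{\ba+\one-\ba_G},
\end{equation}
where $z=\sum z_GG$ is a relative cycle generating $H_{n-1}(X,X_U;k)\cong k$.

\begin{example}\rm
Take $I=J=\langle x^2,xy,y^2\rangle$ and $\ba=(2,2)$. Let $X$ be the oriented
path through the vertices labelled $(2,0)$, $(1,1)$, $(0,2)$. The faces
outside $X_U$ are the middle vertex $v$ and the edges $E$ and $E'$, labelled
$(2,1)$ and $(1,2)$. Here $\delta v^*=xE^*-yE'^{\,*}$ and $z=E+E'$, so
$\varphi(E^*)=xy^2$ and $\varphi(E'^{\,*})=x^2y$. This is the minimal
resolution of $I^\ba=\langle xy^2,x^2y\rangle$. \hfill$\Box$
\end{example}

\section{Reduction modulo powers of the variables}\label{sec:tor}

For $\bb\in\NN^n$, let $C(\bb)$ be the chain complex over $k$ of $X$ relative
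to the subcomplex of faces with $\ba_G\not\succeq\bb+\one$. Its basis consists
of the faces with $\ba_G\succeq\bb+\one$, and as in $\PP$ we place $G$ in
homological degree $\dim G+1$. Let $\pi_\bb\colon C(\zero)\to C(\bb)$ be the
projection, which keeps these faces and sends the others to zero.

\begin{lemma}\label{lemma:key}
There is an $n$-cycle $z$ of $C(\zero)$ such that the following holds for all
$\bb\in\NN^n$. The homology of $C(\bb)$, in all homological degrees together,
is spanned by the class of $\pi_\bb(z)$, and this class is nonzero if and only
if $x^\bb\notin J$.
\end{lemma}
\begin{pf}
Choose $t$ so that $t\one\succeq\ba+\one$ and $t\one\succeq\ba_G$ for all
faces $G$. We compute $\Tor^S(S/J,S/\mm^{t\one})$ in the degrees $\bb+t\one$,
for $\bb\in\NN^n$, in the two ways allowed by (A) and~(B).

In $\PP\otimes S/\mm^{t\one}$, the face $G$ contributes the element
$x^{\bb+t\one-\ba_G}G$ in degree $\bb+t\one$. The exponent is nonnegative by
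the choice of $t$. The element is nonzero exactly when every coordinate of the
exponent is less than $t$, that is, when $\ba_G\succeq\bb+\one$. Hence
$$
  (\PP\otimes S/\mm^{t\one})_{\bb+t\one}\ =\ C(\bb),
$$
and multiplication by $x^\bb$ from degree $t\one$ to degree $\bb+t\one$ is
$\pi_\bb$.

In $S/J\otimes\KK(t)$, the element $e_\sigma$ contributes
$(S/J)_{\bb+t(\one-\sigma)}$ in degree $\bb+t\one$. This vanishes if some
$i\notin\sigma$, because $x_i^t\in J$. So in degrees $\succeq t\one$ the
complex consists of the single term $(S/J)\,e_{\{1,\ldots,n\}}$, in
homological degree $n$.

Comparing the two, we obtain isomorphisms of graded $S$-modules
$$
  \bigoplus_{\bb\in\NN^n}H_j(C(\bb))\ \cong\
  \begin{cases} S/J & \text{if } j=n,\\ 0 & \text{otherwise.}\end{cases}
$$
Let $z$ be a cycle representing $1\in S/J$. Then $\pi_\bb(z)$ represents
$x^\bb$, and the lemma follows.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
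Fix $\bc\in\ZZ^n$ and put $\bb=(\ba-\bc)^+$. The degree $\bc$ piece of $\DD$
has a basis element $x^{\bc-\ba-\one+\ba_G}G^*$ for each face satisfying both
$\ba_G\succeq\one$ and $\ba_G\succeq\ba+\one-\bc$. Together these conditions
say that $\ba_G\succeq\bb+\one$. Thus
$$
  (\DD_i)_\bc\ =\ \Hom_k\bigl(C(\bb)_{n-i},\,k\bigr),
$$
and $\delta$ is the transpose of the differential of $C(\bb)$. By
Lemma~\ref{lemma:key}, $H_i(\DD)=0$ for $i\neq0$.

Write the cycle of that lemma as $z=\sum z_GG$, and define the $S$-linear map
$\varphi$ by (\ref{eqn:aug}). In degree $\bc$ it sends a cochain $f$ to
$f(\pi_\bb(z))\,x^\bc$. It therefore vanishes on the image of $\delta$ and
induces a map $H_0(\DD)\to T$. By Lemma~\ref{lemma:key}, this map carries
$H_0(\DD)_\bc$ isomorphically onto $kx^\bc$ if $x^\bb\notin J$, while
$H_0(\DD)_\bc=0$ if $x^\bb\in J$. By Lemma~\ref{lemma:rule}, the first case
occurs exactly when $x^\bc\in I^\ba$. So $\varphi$ induces an isomorphism
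$H_0(\DD)\cong I^\ba$.

If $\dim X=n-1$, then $\DD$ has no terms in negative homological degrees, so
it is a resolution. Every matrix entry of $\delta$ is a matrix entry of the
differential of $\FF_X$, so minimality is inherited.
\end{pf}

\begin{remark}\rm
The cells served only to name a basis. The same proof applies to any finite
$\ZZ^n$-graded free resolution $\PP$ of $S/J$ with a chosen homogeneous basis,
if $\ba_G$ is read as the degree of the basis element $G$, $\dim G+1$ as its
homological degree, and $\varepsilon(G,G')$ as the scalar part of a matrix
entry.
\end{remark}

\end{document}
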